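\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lem}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[propn]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\f}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\z}{\mathfrak z}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Wh}{\widehat W}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Curvature-adapted hypersurfaces]{Curvature-adapted hypersurfaces of symmetric spaces of noncompact type}
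\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C35, 53C40; Secondary 53D12.}
\keywords{Curvature-adapted hypersurfaces, Hermann actions, parabolic subalgebras, envelopes of horospheres, complex two-plane Grassmannians}

\begin{abstract}
We determine the local structure of curvature-adapted hypersurfaces in all symmetric spaces of noncompact type, with no assumption on the principal curvatures. They are built by parabolic induction from Hermann actions and from elementary hypersurfaces, whose Gauss images satisfy one of finitely many first order conditions. We find the elementary hypersurfaces explicitly when the normal is regular, when the rank is at most two, and when no two nonzero eigenvalues of the normal Jacobi operator have ratio four. They are envelopes along horizontal submanifolds of flag manifolds, or are generated by pairs of Legendrian submanifolds.
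\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a hypersurface of a Riemannian manifold $X$, with unit normal $\xi$. Each tangent space of $M$ carries two self-adjoint operators, the shape operator $A_\xi$ and the normal Jacobi operator $R_\xi=R(\cdot,\xi)\xi$. If they commute, $M$ is called \emph{curvature-adapted} \cite{BV}. In a symmetric space the Riccati equation of the parallel hypersurfaces then decouples, and these hypersurfaces are again curvature-adapted \cite{Gray}.

In $\R H^n$ the condition is empty. In $\C H^n$ it defines the Hopf hypersurfaces, which have been described by Montiel \cite{Mon}, Ivey \cite{Iv} and Cho, Kimura and Ortega \cite{CKO}. Berndt \cite{Ber} treated the quaternionic space forms, assuming constant principal curvatures in the hyperbolic case. Much less is known in higher rank. Murphy \cite{Mur} studied the complex two-plane Grassmannians and their duals, under a constancy hypothesis and away from four directions of the normal. Koike \cite{K1,K2} characterized orbits of Hermann actions among curvature-adapted submanifolds under completeness, multiplicity and focal hypotheses, and gave a construction in products \cite{K3}. Our aim is to treat all spaces of noncompact type, without such hypotheses.

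From now on $X$ is the product of a Euclidean space $\R^n$ and a symmetric space of noncompact type. Let $G$ be its transvection group and $\g=\f k_x\oplus\p_x$ the Cartan decomposition at $x$. We identify $T_xX$ with $\p_x$, so that vector fields are maps to $\g$ and $R_\xi=-\ad(\xi)^2$. The metric extends to an invariant form $\langle\,,\rangle$ on $\g$. If $\q=\f l\oplus\f u$ is a parabolic subalgebra with nilradical $\f u$, then $X_\q=\exp(\f u)\backslash X$ is a symmetric space of the same kind, and $\pi_\q:X\to X_\q$ is a Riemannian submersion. We allow $\q=\g$.

For $H\in\p_x$ let $\g_\lambda$ be the eigenspaces of $\ad H$, and put
$$
\z=\g_0,\qquad \m_\lambda=\g_\lambda\oplus\g_{-\lambda}\quad(\lambda>0),\qquad \m=\textstyle\bigoplus_\lambda\m_\lambda .
$$
We call $\lambda$ the \emph{degree} of $\m_\lambda$. The adjoint orbit $\cO$ of $H$ has tangent space $\m$, through $Y\mapsto[Y,H]$, and symplectic form $\Omega(Y,Y')=\langle H,[Y,Y']\rangle$. If the gradient of a function $r$ takes its values in $\cO$, these values form a Lagrangian submanifold $L$, the \emph{Gauss image} of $r$ (Lemma \ref{gauss}). We write $W\subset\m$ for its tangent space.

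\begin{defn}\label{elem}
A \emph{model} is a triple $(H,\q,\f t)$ with the following properties.
\begin{enumerate}
\item The eigenvalues of $\ad H$ are integers.
\item $\q=\f l\oplus\f u$ is parabolic, $H\in\f l$, and $\f l\cap\m_k=0$ for $k\geq3$.
\item $\f l\cap\m_2$ generates a direct sum, possibly empty, of copies of $\f{sl}_2(\R)$ and $\f{sl}_2(\C)$, and $\f t\subset\m_2$ is a Cartan subalgebra of this sum.
\end{enumerate}
Put $\f w=\f t\oplus\bigoplus_{k\geq2}(\f u\cap\m_k)$. A Lagrangian submanifold $L\subset\cO$ is \emph{elementary} if each of its points can be written as $\Ad(g)H$ with $W\supset\Ad(g)\f w$. A function with elementary Gauss image is also called elementary.
\end{defn}

Thus the model prescribes the shape operator of a level set on every eigenspace of $R_\xi$ except the one of degree one. Our first result is the following.

\begin{thm}\label{main}
A hypersurface $M\subset X$ is curvature-adapted if, and only if, every point of an open dense subset has a neighbourhood in $M$ which is a regular level set of a function $F\circ\pi_\q$ of the following kind. The subalgebra $\q$ is parabolic, $X_\q=\R^d\times X_0\times X_1\times\dots\times X_k$, and
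\begin{equation}\label{form}
F(v,x_0,\dots,x_k)=f\big(v,x_0,r_1(x_1),\dots,r_k(x_k)\big),
\end{equation}
where each $r_i$ is elementary and $f$ is any function which is locally invariant, in the variable $x_0$, under a symmetric subgroup of the isometry group of $X_0$. For each $X$ only finitely many models are needed, up to conjugacy.
\end{thm}

Here $X_0$ may be a point and $k$ may be zero. The ingredients of the ``if'' part are familiar: Hermann actions \cite{GT,K2}, products \cite{K3}, and the canonical extension of \cite{BT,DV}. The point of the theorem is the converse.

Our second objective is to find the elementary functions. Two constructions are needed.

\smallskip
\emph{Horizontal type.} Let $\g$ be semisimple, and suppose that $\g_1$ generates $\bigoplus_{\lambda>0}\g_\lambda$. Choose a sign $\epsilon$ for each simple ideal and put $\g^k=\g_{\epsilon k}$ on that ideal. Let $Q$ be the parabolic subgroup with Lie algebra $\bigoplus_{k\geq0}\g^k$. Then $\g^{-1}$ defines an invariant \emph{horizontal} distribution on the flag manifold $G/Q$. For $y=gQ$ let $b_y$ be the function on $X$ which vanishes at a base point and has its gradient in $\Ad(gQ)H$. On each irreducible factor it is a multiple of a Busemann function. Take any horizontal submanifold $C\subset G/Q$ and any function $\varphi$ on $C$, and put
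\begin{equation}\label{env}
r(x)=b_{y(x)}(x)+\varphi(y(x)),
\end{equation}
where $y(x)$ is a critical point of $y\mapsto b_y(x)+\varphi(y)$ on $C$ depending smoothly on $x$. In $\R H^3$ the level sets of $r$ are Epstein's envelopes of horospheres \cite{Ep}.

\smallskip
\emph{Contact type.} Let $\g$ be simple. Put $\g_c=\g$ if $\g$ is complex, and $\g_c=\g\otimes\C$ otherwise. Suppose that $H$ is the coroot of a long root of $\g_c$. The projectivized minimal nilpotent orbit of $\g_c$ is a contact manifold. Given Legendrian submanifolds $C_\pm$ of it, let $L$ be an open part of the union of the conics
\begin{equation}\label{conic}
\cO\cap(y_+\oplus y_-),\qquad y_\pm\in C_\pm,\quad\langle y_+,y_-\rangle\neq0 .
\end{equation}
If $\g$ is complex, $C_\pm$ are complex. Otherwise either both are Legendrian submanifolds of the real locus, or $C_+$ is complex and $y_-=\overline{y_+}$. A function with such a Gauss image is of contact type. For $\C H^n$ this corresponds to the constructions of \cite{Iv,Mon}.

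\begin{thm}\label{explicit}
Functions of horizontal or contact type are elementary. In Theorem \ref{main} all the $r_i$ can be taken of these two types if any one of the following holds:
\begin{enumerate}
\item the normal vectors of $M$ are regular;
\item $X$ has rank at most two;
\item $R_\xi$ has no two nonzero eigenvalues with ratio $4$.
\end{enumerate}
\end{thm}

In these cases the classification is explicit. What remains are finitely many singular directions in each space of rank at least three. There Theorem \ref{main} still gives a necessary and sufficient first order condition on the Gauss image, but we do not integrate it in closed form. The remark at the end of Section \ref{sec:elem} shows that further examples do occur.

Finally we give two applications. We list the curvature-adapted hypersurfaces of $SU_{2,m}/S(U_2U_m)$; one of the directions excluded in \cite{Mur} turns out to carry an infinite-dimensional family of examples. We also show that a closed analytic curvature-adapted hypersurface of an irreducible space of higher rank is invariant under the isotropy group of a point.

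\section{The Gauss map}\label{sec:gauss}

Call a function $F$ \emph{adapted} if $\Hess F$ commutes with $\ad(\grad F)^2$. Its regular level sets are then curvature-adapted. Conversely, by the Riccati equation, the signed distance from a curvature-adapted hypersurface is adapted. Parallel transport along a geodesic is given by transvections, so the differential of the map $\grad F$ into $\g$ is
\begin{equation}\label{dgrad}
d(\grad F)(Y)=\Hess F(Y)+[Y,\grad F],\qquad Y\in\p_x .
\end{equation}

Let $J$ be the operator on $\m$ equal to $\pm1$ on $\g_{\pm\lambda}$, so that $\Omega(Y,Y')=\lambda\langle JY,Y'\rangle$ on $\m_\lambda$. A Lagrangian submanifold $L\subset\cO$ is \emph{adapted} if $W$ is the sum of the spaces $W_\lambda=W\cap\m_\lambda$. In that case the orthogonal complement of $W$ in $\m$ is $JW$. Elementary Lagrangian submanifolds are adapted, because $\f w$ is Lagrangian in $\bigoplus_{k\geq2}\m_k$.

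The next lemma extends a well-known property of the Gauss map in space forms \cite{Pal}.

\begin{lem}\label{gauss}
If $\grad r$ takes its values in $\cO$, then it has constant rank, its image $L$ is Lagrangian, and $\Hess r$ vanishes on $\z\cap\p_x$. The function $r$ is adapted if and only if $L$ is. Every adapted Lagrangian submanifold arises locally in this way.
\end{lem}

\begin{proof}
Let $H=\grad r(x)$. By \eqref{dgrad}, $\Hess r$ takes values in $\m$, so it vanishes on $\z\cap\p_x$. For $Y\in\m\cap\p_x$ define $\kappa Y\in\m\cap\f k_x$ by $[\kappa Y,H]=\Hess r(Y)$. Then $W=\{Y+\kappa Y\}$ has half the dimension of $\m$, and
\begin{equation}\label{iso}
\Omega(Y+\kappa Y,Y'+\kappa Y')=\langle[\kappa Y',H],Y\rangle-\langle[\kappa Y,H],Y'\rangle=0 .
\end{equation}
Also $W$ splits by degree exactly when $\Hess r$ commutes with $\ad(H)^2$.

Conversely, let $L$ be adapted and $H\in L\cap\p_x$. Moving $x$ along the geodesic $\exp(tH)x$ rescales $\g_\lambda$ against $\g_{-\lambda}$ in $\f k_x$, so $W\cap\f k_x=0$ for all but finitely many $t$. At such a point the manifold $\{(x,H)\in X\times L:H\in\p_x\}$ projects locally diffeomorphically to $X$. It is the graph of a vector field, which is a gradient by \eqref{iso}.
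\end{proof}

In general the orbit of the normal varies along $M$. The following lemma removes this difficulty.

\begin{lem}\label{type}
Let $r$ be the signed distance from a curvature-adapted hypersurface $M$. Near every point of an open dense subset of $M$ there is an adapted function $\rho$, with gradient in a single orbit, such that at each point:
\begin{enumerate}
\item $\grad r$ and $\grad\rho$ have the same centralizer;
\item the tangent space $W$ of the Gauss image of $\rho$ satisfies $\langle\grad r,[W,W]\rangle=0$;
\item the two gradients are proportional on any ideal of $\g$ on which the eigenvalues of $\ad(\grad\rho)$ are integer multiples of one of them.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a(x)$ be the conjugate of $\grad r(x)$ in a closed Weyl chamber of $\p_o$. It is constant along normal geodesics. On an open dense set, the set of relations $\alpha(a)=0$ and $\alpha(a)=\pm\beta(a)$ among restricted roots is locally constant. There we can write $\grad r=\Ad(g)a$ with $a$ and $g$ smooth and $g(x)o=x$. Let $\f a'$ be the span of the values of $a$. All elements of $\f a'$ centralize $\z$ and act on each $\m_\lambda$ as multiples of $J$.

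Put $\omega=g^{-1}dg$. Then $d(\grad r)=\Ad(g)(da+[\omega,a])$. Compare this with \eqref{dgrad}. As $r$ is adapted, the component $\omega_\m$ vanishes on $\z\cap\p$ and maps $Y\in\m_\lambda\cap\p$ to a vector $Y+\kappa Y\in\m_\lambda$. By \eqref{iso} its image $W$ is isotropic for $\langle a,[\cdot,\cdot]\rangle$, and hence for $\langle H,[\cdot,\cdot]\rangle$ for every $H\in\f a'$.

Choose $H\in\f a'$ so that every integer combination of roots which vanishes at $H$ vanishes on $\f a'$. By \eqref{iso} the vector field $\Ad(g)H$ is the gradient of a function $\rho$. It is adapted, and (i)--(iii) hold by construction.
\end{proof}

\begin{lem}\label{induce}
A function $F$ on $X_\q$ is adapted if and only if $F\circ\pi_\q$ is. A function whose gradient takes values in $\q$ is locally of the form $F\circ\pi_\q$.
\end{lem}

\begin{proof}
Choose the Levi factor $\f l$ stable under the Cartan involution at $x$. The orbit of $x$ under the corresponding group is a totally geodesic copy of $X_\q$, and $\eta=\grad(F\circ\pi_\q)(x)$ lies in $\f l$. The normal space of this orbit is spanned by the $\p_x$-components $Y_\p$ of eigenvectors $Y\in\f u$ of $\ad\eta$. If $[\eta,Y]=cY$, then invariance and \eqref{dgrad} show that the Hessian sends $Y_\p$ to $[Y,\eta]_\p=-cY_\p$, while $\ad(\eta)^2Y_\p=c^2Y_\p$. This proves the first claim. The second holds because $\f u\perp\q$.
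\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{main}]
By Lemma \ref{induce} and continuity it suffices to show that \eqref{form} is adapted where $x_0$ lies on a principal orbit. Let $\f h$ be the symmetric subalgebra and $\f c$ the normal space of this orbit. Then $[\f c,\f c]\subset\f h\cap\f k_{x_0}$ acts trivially on $\f c$, so $\f c$ is abelian.

Put $\eta=\grad F$. For $Y\in\f h$ we have $\Hess F(Y_\p)=[Y,\eta]_\p$. This is tangent to the orbit, and the map commutes with $\ad(\eta)^2$, which preserves $\f h$ and $\p$. On the tangent space of a level set of $r_i$, the operators $\Hess F$ and $\ad(\eta)^2$ are multiples of $\Hess r_i$ and $\ad(\grad r_i)^2$. The orthogonal complement of all these spaces is $\R^d\oplus\f c\oplus\bigoplus_i\R\grad r_i$. It is preserved by $\Hess F$ and annihilated by $\ad\eta$.
\end{proof}

\section{Adapted Lagrangian submanifolds}\label{sec:lag}

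In this section and the next, $\g$ is semisimple without compact ideals and $L\subset\cO$ is adapted. The spaces $\z$, $\m_\lambda$ and $W$ depend on the point $H\in L$, and are subbundles of $L\times\g$. Subscripts $\z$, $\m$ and $\lambda$ denote components. We work near a point of an open dense subset, so that all bundles considered have constant rank. For a Lie algebra $\f e$ we write $\f e^\infty$ for the last term of its derived series. Two standard theorems will be used.
\begin{itemize}
\item (Borel--Tits \cite{BoT}.) To each subalgebra $\f n\subset\g$ of nilpotent elements one can assign, equivariantly under automorphisms, a parabolic subalgebra which contains the normalizer of $\f n$ and whose nilradical contains $\f n$.
\item (Mostow \cite{Mos}.) A reductive algebraic subalgebra of $\g$, in particular a semisimple one, is stable under some Cartan involution. Hence $\langle\,,\rangle$ is nondegenerate on it.
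\end{itemize}

Identify $TL$ with $W$. Write $D$ for ordinary differentiation and $\{\,,\}$ for the bracket of vector fields, and define
$$
\nabla_YE=D_YE-[Y,E].
$$
For this connection $H$, the Lie bracket and $\langle\,,\rangle$ are parallel, and hence so are $\z$, $\m_\lambda$ and $J$. Parallel transport is by inner automorphisms. Since $D$ is flat,
\begin{equation}\label{struct}
\{Y,Y'\}=\nabla_YY'-\nabla_{Y'}Y+[Y,Y']_\m,\qquad R^\nabla(Y,Y')=-\ad[Y,Y']_\z .
\end{equation}

Put $\tau(Y,Y',Y'')=\langle[Y,Y'],Y''\rangle$. On homogeneous elements of $\m$ it vanishes unless one degree is the sum of the other two. If $Y''$ has the largest degree, it equals $\tau(Y_+,Y'_+,Y''_-)+\tau(Y_-,Y'_-,Y''_+)$, where $JY_\pm=\pm Y_\pm$. It follows that \emph{$J$ may be moved from one argument of $\tau$ to another at the cost of a sign}. Similarly $[JY,Y']_\z=-[Y,JY']_\z$.

\begin{lem}\label{codazzi}
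We have $\tau(W,W,JW)=0$, that is, $[W,W]_\m\subset W$. The tensor $\beta(Y,Y')=\nabla_YY'\bmod W$ is symmetric, and $W_\lambda$ is parallel along $W_\mu$ for $\mu\neq\lambda$.
\end{lem}

\begin{proof}
Take homogeneous sections $Y,Y',Y''$ of $W$. After moving $J$ and permuting, we may assume that the degree of $Y''$ is the sum of the other two. Pair the first equation of \eqref{struct} with $JY''$. As $\nabla$ preserves degrees and $W\perp JW$, only the term $\tau(Y,Y',JY'')$ survives, so it is zero. Now \eqref{struct} shows that $\beta$ is symmetric. Hence $\beta(W_\mu,W_\lambda)$ has both degree $\lambda$ and degree $\mu$.
\end{proof}

Put $W^\sharp=W+JW$ and $W^\flat=W\cap JW$. These are orthogonal complements of each other in $\m$, and by moving $J$ we obtain
\begin{equation}\label{sharp}
\tau(W^\flat,W^\sharp,W^\sharp)=0 .
\end{equation}
Let $\Wh$ be the smallest parallel subbundle containing $W$, obtained by repeated differentiation. Then $P=\m\cap(J\Wh)^\perp$ is the largest parallel subbundle of $W$. Put
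$$
V=\Wh+J\Wh,\qquad N=\Wh\cap J\Wh,\qquad S=P+JP,\qquad K=P\cap JP .
$$
These bundles are parallel and stable under $\ad H$, and in $\m$ we have $V^\perp=K$ and $S^\perp=N$. Call $\lambda$ \emph{flexible} if $\Wh_\lambda\neq W_\lambda$. Otherwise $N_\lambda=K_\lambda$.

\begin{lem}\label{hull}
Suppose a parallel multilinear form vanishes when its first argument lies in $W_\lambda$ and the others lie in given subbundles which are parallel along $W_\lambda$. Then it still vanishes when $W_\lambda$ is replaced by $\Wh_\lambda$.
\end{lem}

\begin{proof}
Let $E^0=W_\lambda$ and $E^{k+1}=E^k+\nabla E^k$. If $Y\in W_\lambda$ and $Z\in W_\mu$ with $\mu\neq\lambda$, then $[Z,Y]_\z=0$, so $\nabla_Z\nabla_Y=\nabla_Y\nabla_Z+\nabla_{\{Z,Y\}}$. By induction each $E^k$ is parallel along $W_\mu$. Thus $E^{k+1}=E^k+\nabla_{W_\lambda}E^k$, and it suffices to differentiate the given identity along $W_\lambda$.
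\end{proof}

\begin{lem}\label{brackets}
Put $A=[P,\Wh]_\z$ and $A'=[JP,\Wh]_\z$.
\begin{enumerate}
\item $\tau(P,P,J\Wh)=0$. Hence $[P,P]_\m\subset P$ and $[P,\Wh]_\m\subset\Wh$, and $[S,E]_\m\subset E$ for $E=S,V,K$.
\item $[S,V_\lambda]_\mu\subset S_\mu$ if $\lambda\neq\mu$.
\item $A$ preserves $P$ and $\Wh$, and $A\perp A'$. The space $A'$ maps $P$ to $JP$ and $\Wh$ to $J\Wh$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemmas \ref{codazzi} and \ref{hull} give $\tau(P,P,J\Wh)=0$, and $\tau(P,\Wh_\lambda,J\Wh_\mu)=0$ for $\lambda\neq\mu$. Moving $J$ gives (i) and (ii).

By \eqref{struct}, $[P,W]_\z$ consists of curvature operators, so it preserves $P$ and $\Wh$. By Lemma \ref{hull} so does $A$. For $a\in A$ we get $\langle[JP,\Wh],a\rangle=\langle JP,[\Wh,a]\rangle=0$. Finally $\langle[A',P],\Wh\rangle=\langle A',A\rangle=0$, which gives the last assertion.
\end{proof}

The symmetry of $\beta$ enters through the next lemma.

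\begin{lem}\label{solv}
Let $\mathcal E$ be the sum of some of the bundles $\Wh_\nu/P_\nu$, and let $\overline W$ be the sum of the corresponding $W_\nu/P_\nu$. Let $\f e$ be a parallel bundle of Lie algebras, acting on $\mathcal E$ by a parallel action and preserving $\overline W$. Then $\f e^\infty$ acts trivially on $\mathcal E$.
\end{lem}

\begin{proof}
The tensor $\beta$ induces a symmetric map $\overline W\times\overline W\to\mathcal E/\overline W$. Differentiating $EY'\in\overline W$, for a section $E$ of $\f e$, gives $\beta(Y,EY')=E\beta(Y,Y')$. By symmetry
$$
EE'\beta(Y,Y')=\beta(EY,E'Y')=E'E\beta(Y,Y').
$$
So $\f e^\infty\nabla\overline W\subset\overline W$. As $\f e^\infty$ is perfect, $\f e^\infty\nabla\overline W\subset\f e^\infty\overline W$. Thus $\f e^\infty\overline W$ is a parallel subbundle of $\overline W$, and it is zero by the maximality of $P$. Now apply Lemma \ref{hull}.
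\end{proof}

We call $L$ \emph{full} if no open subset of it lies in a proper parabolic subalgebra.

\begin{lem}\label{full}
A parallel subbundle normalized by $W$ is a constant subspace of $\g$. If $L$ is full and the subbundle is also normalized by $H$, then it is an ideal.
\end{lem}

\begin{proof}
The first claim follows from $D_Y=\nabla_Y+\ad Y$. For the second it suffices to show that the smallest algebraic subalgebra $\f f$ containing $L$ is $\g$. By Borel--Tits $\f f$ is reductive, so $\f f\cap\f f^\perp=0$. It contains $H$ and $[W,H]=JW$, hence $W^\sharp$. Therefore $\f f^\perp\cap\m\subset W^\flat\subset\f f$, and so $\f f^\perp\cap\m=0$. As $\f f$ is stable under $\ad H$, we get $\m\subset\f f$. By fullness $H$ has a nonzero component in every simple ideal, so $\m$ generates $\g$.
\end{proof}

\section{The splitting theorem}\label{sec:split}

Throughout this section $L$ is full. We construct perfect parallel subalgebras, which Lemma \ref{full} turns into ideals. Note that if $W$ is the sum of its intersections with complementary ideals, then $L$ is locally a product of full adapted Lagrangian submanifolds.

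We begin with the parallel part of $W$. Put
$$
\f j^+=P+[P,P]_\z,\qquad\f j^-=JP+[P,JP]_\z,\qquad\f j=\f j^++\f j^- .
$$
By Lemma \ref{brackets}, $[\f j^\pm,\f j^\pm]\subset\f j^+$, $[\f j^+,\f j^-]\subset\f j^-$ and $\f j^+\perp\f j^-$. So $\f j$ and $\f j^+$ are the subalgebras generated by $S$ and $P$. Since $\f j$ is the derived algebra of $\f j+\R H$, its radical $\f n$ consists of nilpotent elements and is orthogonal to $\f j$. By Mostow's theorem $\f n=\f j\cap\f j^\perp$. Hence the images $\f r^\pm$ of $\f j^\pm$ in the semisimple algebra $\f r=\f j/\f n$ are the eigenspaces of an involution $\sigma$.

For a $\sigma$-stable ideal $\f r'\subset\f r$, let $\f j(\f r')$ be the last term of the derived series of its preimage. This is the smallest ideal of $\f j$ whose image contains $\f r'$. It is normalized by $H$, and it is the sum of its intersections with $\f j^+$ and $\f j^-$.

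By Lemma \ref{brackets}, $V+A+A'$ and $S+A+A'$ are $\f j$-modules. So $\f j$ acts on their quotient $V/S$. Let $\f i$ be the kernel of this action.

\begin{propn}\label{hermann}
The algebra $\f i^\infty$ is an ideal of $\g$, and $L$ splits along it. Moreover $\f h=\f i^\infty\cap\f j^+$ is a constant symmetric subalgebra of $\f i^\infty$. If $\f i^\infty=0$, then $\f r$ is a sum of $\sigma$-stable copies of $\f{sl}_2(\R)$ and $\f{sl}_2(\C)$, and $\f r^+$ is a Cartan subalgebra lying in the image of $P$.
\end{propn}

\begin{proof}
Put $\s=\f i^\infty$. It is normalized by $H$, $S$ and $A+A'$. As it is perfect,
$$
[\s,V]\subset[\s,[\s,V]]\subset[\s,S+A+A']\subset\s .
$$
By Lemma \ref{full}, $\s$ is an ideal of $\g$.

The algebra $\f j^+$ acts on $\Wh/P=(\Wh+A)/(P+A)$, and its generators preserve $W/P$. It acts on $J\Wh/JP$ by the dual representation. The images of these two modules span $V/S$, so $(\f j^+)^\infty\subset\f i$ by Lemma \ref{solv}. Hence the image $\f r_0$ of $\f i$ in $\f r$ contains $[\f r^+,\f r^+]$. If $\sigma$ exchanges two simple ideals of $\f r$, their diagonal lies in $[\f r^+,\f r^+]$, so both lie in $\f r_0$. Thus $\f r_0$ is $\sigma$-stable and $\s=\f j(\f r_0)$.

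It follows that $\s$ is the orthogonal sum of the spaces $\s\cap\f j^\pm$, so $\f h$ is a symmetric subalgebra. Also $\s\cap\m=(\s\cap P)\oplus J(\s\cap P)$. Therefore $\s\cap P$ is Lagrangian in $\s\cap\m$, and $W=(\s\cap P)\oplus(W\cap\s^\perp)$. So $W$ normalizes $\f h$, and $\f h$ is constant.

If $\s=0$, then $\f r^+$ is abelian and $\sigma$ preserves each simple ideal of $\f r$. The inequalities $\frac12(\dim\f r-\operatorname{rk}\f r)\leq\dim\f r^+\leq\operatorname{rk}\f r$ show that $\f r\otimes\C$ is a sum of copies of $\f{sl}_2(\C)$. Since $S$ generates $\f j$, the derivation $\ad H$ is nonzero on each simple ideal of $\f r$, and it has real eigenvalues. The image of $P$ is half of the image of $S$, so it is all of $\f r^+$.
\end{proof}

We turn to the flexible degrees.

\begin{propn}\label{flex}
For each flexible $\lambda$ there is an ideal $\s_\lambda$ of $\g$ such that
\begin{equation}\label{Nsplit}
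N_\lambda=(N_\lambda\cap\s_\lambda)\oplus(K_\lambda\cap\s_\lambda^\perp).
\end{equation}
On each simple ideal of $\s_\lambda$ all degrees lie in $\lambda\Z$, and $\lambda$ occurs. In particular these ideals are mutually orthogonal.
\end{propn}

\begin{proof}
A prime will denote the sum of the components of degree not in $\lambda\Z$. Let $\f b$ be the subalgebra generated by the $V_{k\lambda}$, $k\geq1$. Let $\f e$ be the ideal of $\f b$ generated by $N_\lambda$, and put $\s=\f e^\infty$. All three are parallel, are normalized by $H$ and by $A$, and preserve $\m'$.

\emph{Step 1: $[\s,V']\subset K'$.} The bundle $W'$ is parallel along each $W_{k\lambda}$. By \eqref{sharp} and Lemma \ref{hull}, $\f b$ preserves $W'^\sharp$ and $W'^\flat$, and hence $V'$. In the same way $\tau(\Wh_\lambda,W',JW')=0$. As $N_\lambda\subset\Wh_\lambda$ is stable under $J$, it acts trivially on $W'^\sharp/W'^\flat$. Therefore so does $\f e$.

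This has two consequences. First, $\tau(\f e,S',W'^\sharp)=0$, so $[\f e,S']\subset K'$ by Lemma \ref{hull}. Secondly, $\f e$ preserves $W'$. By Lemma \ref{solv}, $\s$ maps $\Wh'$ to $P'$, and dually $J\Wh'$ to $JP'$. Thus $[\s,V']\subset[\s,[\s,V']]\subset[\s,S']\subset K'$.

\emph{Step 2: $\s$ is an ideal of $\g$.} Put $B=[\s,V']$, so that $B=[\s,B]\subset K'$. Let $I$ be the subalgebra generated by $\s$ and $B$. It is normalized by $H$ and $\f b$. For $Z\in V'$, $E\in\s$ and $Y\in B$ we have $[Z,E]\in B$ and
$$
[Z,[E,Y]]=[[Z,E],Y]+[E,[Z,Y]].
$$
Here $[Z,Y]\in[V,K]\subset V+A$, and $[\s,V+A]\subset\s+B$. So $V$ normalizes $I$. By Lemma \ref{full}, $I$ is an ideal of $\g$, hence semisimple. The subalgebra generated by $B$ is an ideal of $I$, and it lies in $\f n$ because $K\subset\f j\cap\f j^\perp$. So $B=0$ and $I=\s$.

\emph{Step 3.} Put $\s_\lambda=\s$. It lies in $\f b$ and in the ideal of $\g$ generated by $N_\lambda$, which gives the statement on degrees. Now project to $\s^\perp$. The image of $\f e$ is a solvable ideal of the image of $\f b+\R H$. So the image of $N_\lambda=[H,N_\lambda]$ lies in the nilpotent radical of that algebra, and is orthogonal to $V_\lambda$. It therefore lies in $K_\lambda$, which proves \eqref{Nsplit}.
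\end{proof}

We put $\s_\lambda=0$ if $\lambda$ is not flexible, so that \eqref{Nsplit} holds for all $\lambda$.

\begin{propn}\label{product}
Suppose $\f i^\infty=0$. Then $\g=\bigoplus\s_\lambda$, and $L$ splits accordingly. After rescaling by $1/\lambda$, the factor in $\s_\lambda$ is elementary, and the simple roots take only the values $0,1,2$ on $H$.
\end{propn}

\begin{proof}
Let $\q=\f l\oplus\f u$ be the Borel--Tits parabolic subalgebra of $\f n$, with $H\in\f l$. It is parallel and contains $\f j$. Also $\f j\cap\f u=\f n$, so $\f r$ embeds in $\f l$. We have $K\subset\f u\cap\m\subset S^\perp=N$. Together with \eqref{Nsplit} this gives
\begin{equation}\label{KS}
K_\nu\cap\s_\nu^\perp=\f u\cap\m_\nu\cap\s_\nu^\perp,\qquad
S_\nu=(S_\nu\cap\s_\nu)\oplus(\q\cap\m_\nu\cap\s_\nu^\perp),
\end{equation}
and $V_\nu\subset\s_\nu+S_\nu$. By Lemma \ref{brackets}(ii), $S_\nu$ can act nontrivially on $V/S$ only in degree $\nu/2$. Hence
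\begin{equation}\label{null}
S_\nu\cap\s_{\nu/2}^\perp\subset\f i\subset\f n\subset\f u .
\end{equation}

In particular $S_\nu\cap\s_\nu\subset\f n$. So the part of $\f r$ of degree $\nu$ is $\f l\cap\m_\nu\cap\s_\nu^\perp$, which is the sum of its intersections with the simple ideals of $\g$. Each simple ideal $\f r'$ of $\f r$ therefore lies in the image of $\f j\cap\g'$ for some simple ideal $\g'$ of $\g$. Then $\f j(\f r')\subset\g'$, and $P\cap\g'$ maps onto $\f r'\cap\f r^+$.

Consequently, if $\g'\not\subset\s_\nu$, then $P_\nu\cap\g'$ contains $\f u\cap\m_\nu\cap\g'$ and projects onto half of $\f l\cap\m_\nu\cap\g'$. It is thus Lagrangian in $\m_\nu\cap\g'$. So $W$ splits along the ideals $\s_\lambda$ and the remaining simple ideals.

If $\g'$ were one of the latter, \eqref{null} would give $W\cap\g'=\f u\cap\m\cap\g'\neq0$. This would generate a nonzero nilpotent ideal, by Lemma \ref{full}. So $\g=\bigoplus\s_\lambda$.

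On $\s_\lambda$, \eqref{KS} and \eqref{null} show that $\f l\cap\m_{k\lambda}=0$ and $W_{k\lambda}=\f u\cap\m_{k\lambda}$ for $k\geq3$. They also give $W_{2\lambda}=\f t\oplus(\f u\cap\m_{2\lambda})$, where $\f t$ is the part of $\f r^+$ in $\s_\lambda$. These data are parallel, so they are conjugate at different points. The factor is therefore elementary.

Finally, assume $\g=\s_1$. Let $\f l'$ be the Levi subalgebra defined by the simple roots with value at most $2$ on $H$, and suppose $\f l'\neq\g$. Then $\f l'^\perp\subset\bigoplus_{k\geq3}\m_k$. A Cartan subalgebra of $\f l$ through $H$ preserves $\f u$ and $\f l'$, so $W=(W\cap\f l')\oplus(\f u\cap\f l'^\perp)$. The second summand is nonzero, parallel and normalized by the first. It generates a nilpotent ideal by Lemma \ref{full}, which is absurd.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{main}]
We use induction on $\dim X$, the Euclidean case being trivial. It suffices to find, in any open subset of $M$, a smaller open subset of the required form. Let $r$ and $\rho$ be as in Lemma \ref{type}, and let $L$ be the Gauss image of $\rho$. The map $\grad\rho$ is constant along normal geodesics, so $M$ submerses onto $L$. The component of $L$ in the centre of $\g$ is constant, and we ignore it.

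Suppose an open subset of $L$ lies in a proper parabolic subalgebra $\q$. A semisimple element of $\q$ lies in a Cartan subalgebra of $\g$ contained in $\q$, so $\q$ contains the centre of its centralizer. By Lemma \ref{type}(i), $\grad r\in\q$ over that subset. By Lemma \ref{induce}, $r$ descends to an adapted function on $X_\q$. The induction hypothesis applies, since parabolic subalgebras of a Levi factor come from parabolic subalgebras of $\g$.

Otherwise $L$ is full. Split off $\f i^\infty$ by Proposition \ref{hermann}. On the complementary ideal the corresponding kernel is solvable, so Proposition \ref{product} applies. We get $X=\R^n\times X_0\times\dots\times X_k$ and $L=L_0\times\dots\times L_k$, where $X_0$ corresponds to $\f i^\infty$. As $W$ splits, so does $\Hess\rho$. Hence for $i\geq1$ the $X_i$-component of $\grad\rho$ is a constant multiple of the gradient of an elementary function $r_i$ on $X_i$.

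By Lemma \ref{type}(iii) the $X_i$-component of $\grad r$ is proportional to $\grad r_i$. Since $\f h\subset P+[P,P]_\z$, parts (i) and (ii) of that lemma give $\grad r\perp\f h$. So $r$ has the form \eqref{form}.

Proposition \ref{product} leaves finitely many $H$ up to conjugacy. Each lies in finitely many parabolic subalgebras, up to the action of its centralizer. Each $\f{sl}_2$ contains at most two choices of $\f t$ up to conjugacy fixing $H$. So the number of models is finite.
\end{proof}

\section{Elementary hypersurfaces}\label{sec:elem}

We first identify the two constructions of the introduction.

\begin{propn}\label{hor}
A function of horizontal type has $W\supset\bigoplus_{k\geq2}\g^k$, and so is elementary. Conversely, a function with this property is locally of horizontal type on an open dense set.
\end{propn}

\begin{proof}
For \eqref{env} we have $\grad r(x)=\grad b_{y(x)}(x)=\Ad(g(x))H$, with $g(x)Q=y(x)$. As $C$ is horizontal, $g^{-1}dg$ takes values in $\bigoplus_{k\geq-1}\g^k$. So $W$ lies in this space, and being Lagrangian it contains $\bigoplus_{k\geq2}\g^k$.

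Conversely, the latter condition gives $W\subset\bigoplus_{k\geq-1}\g^k$. Let $y(x)$ be the image of $\grad r(x)$ under the projection $\cO\to G/Q$. Where $y$ has locally constant rank, its image is a horizontal submanifold $C$. Since $\grad r(x)=\grad b_{y(x)}(x)$, the difference $r(x)-b_{y(x)}(x)$ is constant on the fibres of $y$. Call it $\varphi(y(x))$. Differentiating \eqref{env} now shows that $y(x)$ is a critical point.
\end{proof}

\begin{propn}\label{contact}
Let $\g$ be simple and $H$ the coroot of a long root of $\g_c$. The elementary Lagrangian submanifolds with $\f t\neq0$ are locally exactly those given by \eqref{conic}.
\end{propn}

\begin{proof}
Here $\m_2$ generates a single $\f{sl}_2$, and $W_2=\f t$. A generator $T$ of its complexified Cartan subalgebra (of $\f t$ itself if $\g$ is complex) can be normalized to be conjugate to $H$ in $\g_c$. Let $\g^T_k$ be its eigenspaces, and put $y_\pm=\g^T_{\pm2}$. Then $H\in y_+\oplus y_-$, and $\m_1$ corresponds to $\g_1^T\oplus\g_{-1}^T$. The contact hyperplane at $y_\pm$ is $[\g^T_{\mp1},y_\pm]$.

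If $L$ is elementary, then $\f t$ and $y_\pm$ are parallel. To see this, note that $\f t$ is parallel along $W_1$ by Lemma \ref{codazzi}, and along $\f t$ because its position in $\m_2$ is fixed up to conjugacy and the orbits of $\f t$ are the leaves of $W_2$. In the situation of Proposition \ref{product}, which is the only one we use, it holds by construction. Thus the derivative of $y_\pm$ along $Y\in W$ is $[Y,y_\pm]$.

By Lemma \ref{codazzi}, $W_1$ is stable under $\f t$; if $\g$ is complex it is therefore a complex subspace. So $W_1$, complexified if necessary, splits as $W^+\oplus W^-$ with $W^\pm\subset\g^T_{\pm1}$. The map $y_\pm$ is tangent to the contact distribution, with image $[W^\mp,y_\pm]$. The two ranks add up to the rank of that distribution, so both images $C_\pm$ are Legendrian. If $\g$ is not complex, then $y_\pm$ are real or conjugate. In the conjugate case the tangent space $[W^-,y_+]$ is complex, so $C_+$ is a complex submanifold. The fibres of $(y_+,y_-)$ are open in the conics \eqref{conic}, and a dimension count gives the claim.

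Conversely, let $L$ be given by \eqref{conic}, and use a frame in which $y_\pm$ and $H$ are fixed. Its Maurer--Cartan form has no component in $\g^T_{\pm2}$. So $W=\f t\oplus W_1$, where $W_1$ corresponds to the sum $W^+\oplus W^-$ of the tangent spaces of $C_\mp$. We have $\Omega(W^\pm,W^\pm)=0$ by the Legendrian condition, and $\Omega(W^+,W^-)=0$ because $H\perp\g_0^T$. Thus $L$ is Lagrangian and elementary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
The first statement has just been proved. For the second, let $L\subset\g$ be one of the factors in Proposition \ref{product}, scaled so that its flexible degree is $1$. Recall that $\q$ is parallel, that $\f i\subset\f u$, and that
$$
W^\flat_k=K_k=\f u\cap\m_k,\qquad W^\sharp_k=S_k=\q\cap\m_k\qquad(k\geq2).
$$
By Lemma \ref{type}, each of the hypotheses (i)--(iii) passes to this factor. In case (iii) we have $\m_2=0$. The simple roots then take the values $0$ and $1$ on $H$, so $\m=\m_1$, and Proposition \ref{hor} applies.

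In the other cases take a maximal split abelian subspace of $\f l$ containing $H$, with restricted root spaces $\g_\alpha$. Put $\Psi=\{\alpha:\g_\alpha\subset K\}$. We use the standard fact that $[\g_\alpha,\g_\beta]=\g_{\alpha+\beta}$ whenever $\alpha+\beta$ is a root. By Lemma \ref{brackets}(i), if $\alpha+\beta$ is a root of nonzero degree, then
\begin{equation}\label{rule}
\g_\beta\subset S,\quad\alpha\in\Psi\quad\Longrightarrow\quad\alpha+\beta\in\Psi .
\end{equation}

\emph{The regular case.} Now the root spaces are parallel. Put $\Sigma=\{\alpha:-\alpha\notin\Psi\}$, the set of roots on which $V$ has a nonzero component. By contraposition, \eqref{rule} also holds with $\Sigma$ in place of $\Psi$. Put $\Phi=\Sigma\setminus\Psi$, so that $\Phi=-\Phi$. A root in $\Phi$ has value $\pm1$ on $H$, or is a root of $\f l$ with value $\pm2$.

Let $\f l'$ be the subalgebra generated by $\z$ and the $\g_\alpha$ with $\alpha\in\Phi$. The roots in $\Sigma$ which are not roots of $\f l'$ lie in $\Psi$. By \eqref{rule} for $\Sigma$, the sum of their root spaces is normalized by $\f l'$. It generates a parallel nilpotent subalgebra normalized by $V$, so it is zero by Lemma \ref{full}. Hence $\f l'=\g$.

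Let $\gamma\in\Phi$ have value $2$. As $\g_\gamma\not\subset\f i$, there is $\alpha\in\Sigma$ of value $-1$ such that $\alpha+\gamma$ is a root outside $\Psi$. Both $\alpha$ and $\alpha+\gamma$ lie in $\Phi$, by \eqref{rule}. So $\g$ is generated by $\z$ and the $\g_{\pm\alpha}$ with $\alpha\in\Pi=\{\alpha\in\Phi:\alpha(H)=1\}$. Since $H$ is regular, no difference of elements of $\Pi$ is a root. Thus $\Pi$ is a system of simple roots, and degree is height.

Suppose a simple ideal has a root $\gamma\in\Phi$ of height two. If $\gamma+\alpha$ were a root for some $\alpha\in\Pi$, one of $\pm(\gamma+\alpha)$ would lie in $\Psi$. Then \eqref{rule} would put one of $\pm\alpha$ in $\Psi$, which is false. So $\gamma$ is the highest root. As $\g_{\pm\gamma}$ generate an $\f{sl}_2$, the ideal is $\f{su}(n,1)$, $\f{sl}_3(\R)$ or $\f{sl}_3(\C)$. The corresponding summand of $\f t$ preserves $W_1$. It acts invertibly on the degree one part of this ideal and trivially on the other ideals. So the ideal splits off, and Proposition \ref{contact} applies to it.

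In any other simple ideal, let $\beta=\alpha+\alpha'$ and $\beta'=\alpha+\alpha''$ be distinct roots of height two. Suppose that $\beta$ and $-\beta'$ lie in $\Psi$. We have $[\g_{-\beta'},[\g_\beta,\g_{-\alpha'}]]\neq0$ and $[\g_{-\beta'},\g_\beta]=0$, so $-\alpha'-\beta'$ is a root. It lies in $\Sigma$ and has degree three, so it lies in $\Psi$. Adding $\beta$ gives $-\alpha''\in\Psi$, which is false.

As the Dynkin diagram is connected, there is a sign $\epsilon$ such that $\epsilon\beta\in\Psi$ for all positive roots $\beta$ of height two. By \eqref{rule} for $\Sigma$, the same holds in all greater heights. Proposition \ref{hor} now applies to the sum of these ideals.

\emph{Rank at most two.} We may assume that $\g$ is simple of rank two and that $H$ is singular, hence a fundamental coweight. If at most one positive root has degree $\geq2$, then $\m_2=0$, or $W_2=\g_{\pm2}$, or $\f t\neq0$ and $H$ is a long coroot of $\g_c$. Propositions \ref{hor} and \ref{contact} cover these possibilities. Two cases remain.

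The first is $G_2$, with one positive root $\gamma$ of degree two and two of degree three. Suppose Proposition \ref{hor} does not apply. After changing the sign of $H$ if necessary, $\g_\gamma\subset S$ and $-\delta\in\Psi$ for a root $\delta$ of value three. By \eqref{rule}, $\gamma-\delta$ and $2\gamma-\delta$ lie in $\Psi$. Their root spaces fill half of $\m_1$. So $W_1=K_1$, contradicting flexibility.

The second is $BC_2$ with $e_1(H)=e_2(H)=1$. Let $\q$ be defined by a vector $(E_1,E_2)$, which is nonzero by Definition \ref{elem}(iii). Changing the sign of $H$ and exchanging indices, we may assume $E_1\geq|E_2|$. If $E_2>0$, Proposition \ref{hor} applies. So suppose $E_2\leq0$.

Assume that some $Y\in W^\sharp\cap\g_{-1}$ has a component $x\neq0$ in $\g_{-e_1}$. Take $T,T'\in\g_{e_1+e_2}$. By \eqref{sharp}, the bracket $[[Y,T],[Y,T']]$ lies in $\q$, and it lies in $\f u$ if $E_1+E_2>0$. Since $[T,[x,T']]=0$, its component in $\g_{2e_2}$ is
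$$
[[x,T],[x,T']]=-[T,\ad(x)^2T'].
$$
The map $\ad(x)^2:\g_{e_1+e_2}\to\g_{e_2-e_1}$ is bijective, so these components span $\g_{2e_2}$. This forces $E_2>0$, a contradiction. Hence $W$ has no component in $\g_{-e_1}$.

If $E_1+E_2>0$, then $W$ lies in the normalizer of $\g_{2e_1}=[\f u\cap\z,[\f u\cap\z,\g_2]]$. If $E_1+E_2=0$, then by symmetry $W$ has no component in $\g_{e_2}$ either, and $W\subset\q$. In both cases $W$ and $H$ lie in a proper parallel parabolic subalgebra. This contradicts Lemma \ref{full}.
\end{proof}

\begin{rem}
Some hypothesis is needed in Theorem \ref{explicit}. Let $\g=\f{sl}_5(\R)$, let $Q$ be the upper triangular subgroup, and let $H$ be the traceless part of $\operatorname{diag}(0,1,2,1,0)$. Let $C$ be the curve of osculating flags of a nondegenerate curve in $\R P^4$, and define $r$ by \eqref{env} at a nondegenerate critical point. The first paragraph of the proof of Proposition \ref{hor} shows that $W$ contains the matrix units $E_{13},E_{35},E_{14},E_{25}$. So $r$ is elementary. As $E_{13}\in\g_{-2}$ and $E_{35}\in\g_2$, it is of neither of our two types.

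Its Gauss image is full. Indeed $W$ also contains a matrix whose four subdiagonal entries are nonzero. So a nonzero subspace of $\R^5$ preserved by $H$ and $W$ contains the first line of the flag. A subspace preserved by an open part of $L$ therefore contains an arc of the curve, and is all of $\R^5$.
\end{rem}

\section{Two-plane Grassmannians and closed hypersurfaces}

Let $X=SU_{2,m}/S(U_2U_m)$ with $m\geq3$. Its root system is $BC_2$. For the proper parabolic subalgebras, $X_\q$ is $\R^2$, $\R\times\C H^{m-1}$ or $\R\times\R H^3$. In \cite{Mur} the orbit of the normal is recorded by an angle $\alpha$, for which the Jacobi eigenvalues of the roots $2e_1$ and $2e_2$ have ratio $(1+\cos\alpha):(1-\cos\alpha)$. Theorems \ref{main} and \ref{explicit} give the following list.

\begin{cor}
A hypersurface of $SU_{2,m}/S(U_2U_m)$, $m\geq3$, is curvature-adapted if, and only if, near every point of an open dense subset it is one of the following:
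\begin{enumerate}
\item a hypersurface locally invariant under a symmetric subgroup of $SU_{2,m}$;
\item the preimage under $\pi_\q$ of a hypersurface of $\R\times\R H^3$ or $\R\times\C H^{m-1}$ which is a union of slices $\{t\}\times M_s$, where $M_s$ is a parallel family of surfaces in $\R H^3$, respectively of Hopf hypersurfaces in $\C H^{m-1}$;
\item a level set of a function of horizontal type, with $(e_1(H),e_2(H))$ equal to $(1,0)$, $(1,1)$ or $(2,1)$, so that $\cos\alpha=1$, $0$ or $\frac35$;
\item a level set of a function of contact type, so that $\cos\alpha=1$.
\end{enumerate}
\end{cor}

The values $\cos\alpha=\frac35$ and $\frac45$ are the two regular directions that had to be excluded in \cite{Mur}. Nothing special happens at $\frac45$. At $\frac35$, every horizontal curve in the manifold of maximal isotropic flags gives examples depending on an arbitrary function. We note also that horospheres with regular centre belong to (ii), and have parallel shape operator along normal geodesics. They must therefore be excepted from the nonexistence statement \cite[Theorem 4.1]{Mur}.

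We end with a global consequence of Theorem \ref{main}.

\begin{cor}
Let $X$ be irreducible, of noncompact type and of rank at least two. A closed connected real analytic hypersurface of $X$ is curvature-adapted if, and only if, it is invariant under the connected isotropy group of a point.
\end{cor}

\begin{proof}
Isotropy groups are symmetric subgroups, so the condition is sufficient. Conversely, let $M$ be curvature-adapted. It is strictly convex near a point at maximal distance from a base point. By Lemma \ref{gauss}, the level sets of an elementary function on $X$ have a zero principal curvature, since the rank is at least two. So Theorem \ref{main} gives an open subset of $M$ tangent to the Killing fields of a nilradical $\f u\neq0$ or of a symmetric subalgebra $\f h$.

By analyticity these fields are tangent to all of $M$. Their flows preserve $M$ and so fix its circumcentre $x$. This rules out $\f u$, and gives $\f h\subset\f k_x$. Then $\p_x\subset\f h^\perp$, and so $\f k_x=[\p_x,\p_x]\subset\f h$.
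\end{proof}

\end{document}
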